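# A short proof of the Donsker–Varadhan large deviation principle for the locally damped, randomly forced NLS equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Xiang proved a uniform large deviation principle for the empirical measures of a nonlinear Schrödinger equation with localized damping and degenerate noise. We give an elementary proof of their theorem and of their abstract criterion. A scalar recursion shows that the exponential growth rate of Feynman–Kac expectations does not depend on the starting point. Expanding a square then turns this fact directly into the large deviation lower bound. We use no eigenmeasures, multiplicative ergodic theorem, equilibrium states or Kifer criterion.

## 1. Introduction

### 1.1 The theorem

On $\mathbb T=\mathbb R/2\pi\mathbb Z$ consider
$$
iu_t+u_{xx}+ia(x)u=|u|^{p-1}u+\eta(t,x),
$$
where $p\ge3$ is odd and $a\ge 0$ is smooth and not identically zero. For integers $n\ge0$ and $t\in[0,1)$, the noise is
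$$
\eta(n+t,x)=\chi(x)\sum_{j\in\mathbb N,\,k\in\mathbb Z}b_{j,k}\,(\theta^n_{j,k,1}+i\theta^n_{j,k,2})\,\alpha_j(t)\,\frac{e^{ikx}}{\sqrt{2\pi}} .
$$
Here $\chi\in C^\infty(\mathbb T)\setminus\{0\}$, $b_{j,k}\ge0$, and $(\alpha_j)$ is an orthonormal basis of $L^2(0,1)$. The $\theta^n_{j,k,l}$ are independent real random variables with $C^1$ densities $\rho_{j,k,l}$, supported in $[-1,1]$ and positive at $0$. The values $u_n=u(n)$ form a Markov chain in $H^1(\mathbb T)$.

Let $(x_n)$ be any Markov chain on a compact metric space $X$. Write $\mathcal P(X)$ for the compact space of probability measures on $X$ with the weak topology, and put
$$
L_n=\frac1n\sum_{k=1}^n\delta_{x_k},\qquad \langle V,\nu\rangle=\int V\,d\nu .
$$
The chain satisfies the *uniform large deviation principle* (LDP) with rate function $I:\mathcal P(X)\to[0,\infty]$ if, for every Borel set $B\subset\mathcal P(X)$,
$$
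-\inf_{B^\circ}I\le\liminf_{n\to\infty}\inf_{\mu}\frac1n\log\mathbb P_\mu(L_n\in B)
\le\limsup_{n\to\infty}\sup_{\mu}\frac1n\log\mathbb P_\mu(L_n\in B)\le-\inf_{\overline B}I ,
$$
where $\mu$ ranges over all initial laws in $\mathcal P(X)$. The rate function is *good* if its sublevel sets are compact.

**Theorem 1** (Chen–Xiang [2, Main Theorem]). *Given $B_0,\sigma>0$, there is $N\in\mathbb N$ with the following property. Suppose that*
$$
\sum_{j,k}b_{j,k}^2(1+k^2)^{1+\sigma}\le B_0,\qquad b_{j,k}\ne0\ \text{ for } j,|k|\le N, \tag{1}
$$
*and let $\mu_*$ be the unique invariant measure of $(u_n)$. Then $(u_n)$, as a chain on $\operatorname{supp}\mu_*$, satisfies the uniform LDP with a convex good rate function.*

As in [2], this follows from an abstract criterion. For $V\in C(X)$ set
$$
\Lambda_n(V,x)=\frac1n\log\mathbb E_x\,e^{V(x_1)+\dots+V(x_n)} .
$$

**Theorem 2.** *Let $P$ be a Borel Markov kernel on a compact metric space $(X,d)$. Assume:*

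**(I)** *For every $\delta>0$ there are $\tau\in\mathbb N$ and $\kappa>0$ such that $\mathbb P_z(x_\tau\in B(x,\delta))\ge\kappa$ for all $x,z\in X$.*

**(C)** *There are $q\in[0,1)$ and $C>0$ such that, for all $x,x'\in X$, the laws $P(x,\cdot)$ and $P(x',\cdot)$ have a coupling $(y,y')$ with*
$$\mathbb P\big(d(y,y')>q\,d(x,x')\big)\le C\,d(x,x').$$

*Then $\Lambda(V)=\lim_n\Lambda_n(V,x)$ exists and is independent of $x$, and the uniform LDP holds with the convex good rate function*
$$
I(\nu)=\sup_{V\in C(X)}\big(\langle V,\nu\rangle-\Lambda(V)\big). \tag{2}
$$

This contains [2, Theorem 2.2], with the same rate function. It therefore also covers the wave and Navier–Stokes applications in [2]. We do not need the chain to come from a Lipschitz random dynamical system, nor the coupling to depend measurably on $(x,x')$.

### 1.2 Previous work

The theory goes back to Donsker and Varadhan [7]. Jakšić, Nersesyan, Pillet and Shirikyan [8] treated dissipative PDEs with non-degenerate kicks, where the squeezing rate $q$ can be made arbitrarily small. Chen and Xiang [2] handled a fixed $q<1$, which is what NLS requires. Theirs is the only earlier proof of Theorem 1 that I know. It has four stages:

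1. A uniform Lipschitz bound for normalized Feynman–Kac semigroups. This uses a coupling estimate, an eigenmeasure given by Schauder's theorem, and an Arzelà–Ascoli argument.
2. The multiplicative ergodic theorem [8, Theorem 2.1].
3. Uniqueness of equilibrium states, by the argument of [8, Section 4].
4. Kifer's criterion [9, Theorem 2.1].

Stages 2–4 are quoted in [2] rather than proved. The same scheme is used in recent work such as [10]. Subadditive proofs of the LDP, as in [6, Section 6.3] and [4], require a domination between transition probabilities that (I) and (C) do not provide.

### 1.3 What is new

The contribution is the proof. It passes through a single intermediate property:

**(P)** *For every $V\in C(X)$, the functions $\Lambda_n(V,\cdot)$ converge uniformly on $X$ to a constant $\Lambda(V)$.*

Section 2 derives (P) from (I) and (C) by two inductions, replacing stages 1 and 2. Section 3 shows that (P) alone implies the uniform LDP for any Markov chain, replacing stages 3 and 4. Apart from basic facts about compact metric spaces, these sections use only Fekete's lemma and Chebyshev's inequality.

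Section 4 deduces Theorem 1. The only PDE input is the mixing theorem and the one-step coupling of Chen, Xiang, Zhang and Zhao [3], both of which are also quoted in [2].

Several ideas are borrowed. Inequality (4) below is a one-sided form of the coupling estimate of [8], as refined in [2]. The observation that $\sum_k(q/r)^kM_k$ converges, so that $q$ need not be small, is from [2]. The proof of the upper bound is standard. The lower bound adapts the squared-distance argument of Blackwell's approachability theorem [1]. An analogous principle, that convergence for linear data suffices, is known in Hamilton–Jacobi homogenization; it is due to Lions, Papanicolaou and Varadhan (see [5]).

## 2. The growth rate does not depend on the starting point

We will use the obvious bound
$$
|\Lambda_n(V,x)-\Lambda_n(W,x)|\le\|V-W\|_\infty . \tag{3}
$$

**Proposition 3.** *Conditions (I) and (C) imply (P).*

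*Proof.* By (3) and the density of Lipschitz functions in $C(X)$, we may assume that $V$ is Lipschitz. Subtracting a constant, we may assume $V\le0$. Put $h_0=1$ and
$$
h_n(x)=\mathbb E_x\,e^{V(x_1)+\dots+V(x_n)},\qquad m_n=\inf_X h_n,\qquad M_n=\sup_X h_n .
$$
The Markov property gives $h_{n+1}(x)=\mathbb E_x[e^{V(x_1)}h_n(x_1)]$ and $m_{n+k}\ge m_nm_k$. By Fekete's lemma,
$$
\beta:=\lim_n m_n^{1/n}=\sup_{n\ge1} m_n^{1/n}\in(0,1].
$$
Let $\lambda=\limsup_n M_n^{1/n}\in[\beta,1]$. It suffices to prove that $\lambda=\beta$.

**Step 1: nearby points.** Let $\ell=q\operatorname{Lip}(V)/(1-q)$, so that $q(\ell+\operatorname{Lip}V)=\ell$. We claim that, for all $n\ge0$, $\delta\ge0$ and $x,x'$ with $d(x,x')\le\delta$,
$$
h_n(x)\le e^{\ell\delta}h_n(x')+C\delta\sum_{k=0}^{n-1}q^k\,h_k(x)\,M_{n-1-k}. \tag{4}
$$

This is trivial for $n=0$. Assume it for $n$, and take the coupling $(y,y')$ from (C). The event $E=\{d(y,y')>q\delta\}$ has probability at most $C\delta$. On $E$, use $e^{V(y)}h_n(y)\le M_n$. Off $E$, use (4) for $(y,y',q\delta)$ together with $V(y)\le V(y')+q\delta\operatorname{Lip}V$. In both cases,
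$$
e^{V(y)}h_n(y)\le e^{\ell\delta}e^{V(y')}h_n(y')+M_n\mathbf 1_E
+C\delta\sum_{k=0}^{n-1}q^{k+1}e^{V(y)}h_k(y)\,M_{n-1-k}.
$$
Taking expectations gives
$$
h_{n+1}(x)\le e^{\ell\delta}h_{n+1}(x')+C\delta M_n+C\delta\sum_{k=0}^{n-1}q^{k+1}h_{k+1}(x)\,M_{n-1-k},
$$
which is (4) for $n+1$.

**Step 2: a scalar recursion.** Let $\delta>0$, and take $\tau,\kappa$ from (I). By the Markov property, for all $x,z\in X$,
$$
h_{n+\tau}(z)\ge\kappa\,e^{\tau\min V}\inf_{B(x,\delta)}h_n .
$$
The infimum of the left side over $z$ is $m_{n+\tau}\le\beta^{n+\tau}\le\beta^n$. In (4), take the infimum over $x'\in B(x,\delta)$ and then the supremum over $x$. With $D_\delta=\kappa^{-1}e^{\ell\delta-\tau\min V}$, we obtain
$$
M_n\le D_\delta\,\beta^n+C\delta\sum_{k=0}^{n-1}q^kM_kM_{n-1-k}\qquad(n\ge0). \tag{5}
$$

**Step 3: solving the recursion.** Suppose $\lambda>\beta$, and choose $r$ with $\max(\beta,q\lambda)<r<\lambda$. By the root test,
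$$
A=\sum_{k\ge0}(q/r)^kM_k<\infty .
$$
Since $A$ does not depend on $\delta$, we can fix $\delta>0$ with $C\delta A\le r/2$. If $M_j\le2D_\delta r^j$ for all $0\le j<n$, then (5) gives
$$
M_n\le D_\delta r^n+C\delta A\cdot2D_\delta r^{n-1}\le2D_\delta r^n .
$$
By induction this holds for all $n\ge0$. Hence $\lambda\le r$, a contradiction. ∎

## 3. From (P) to large deviations

**Proposition 4.** *A Markov chain on a compact metric space with property (P) satisfies the uniform LDP with the convex good rate function (2).*

*Proof.* As a supremum of continuous affine functions, $I$ is convex and lower semicontinuous. It is nonnegative because $\Lambda(0)=0$, and good because $\mathcal P(X)$ is compact.

**Upper bound.** Let $F\subset\mathcal P(X)$ be closed, and let $c<\inf_FI$ be real. By (2), the open sets
$$
H_V=\{\nu:\langle V,\nu\rangle>\Lambda(V)+c\},\qquad V\in C(X),
$$
cover $F$, so finitely many of them do. By Chebyshev's inequality and (P),
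$$
\sup_\mu\mathbb P_\mu(L_n\in H_V)\le e^{-n(\Lambda(V)+c)}\sup_x e^{n\Lambda_n(V,x)}=e^{-cn+o(n)} .
$$
Sum over the finite cover and let $c\uparrow\inf_FI$.

**Lower bound.** Let $G\subset\mathcal P(X)$ be open, let $\nu\in G$, and let $I(\nu)<c<\infty$. It suffices to show that
$$
\liminf_n\inf_\mu\frac1n\log\mathbb P_\mu(L_n\in G)\ge-c. \tag{6}
$$

By the definition of the weak topology, there are $\varepsilon>0$ and a continuous map $f:X\to\mathbb R^m$ such that
$$
|f|\le1,\qquad\langle f,\nu\rangle=0,\qquad\{\nu':|\langle f,\nu'\rangle|<\varepsilon\}\subset G,
$$
where $|\cdot|$ is the Euclidean norm. Put $S_k=f(x_1)+\dots+f(x_k)$, with $S_0=0$, and fix $K>c/\varepsilon^2$.

For every $\xi\in\mathbb R^m$, taking $V=\xi\cdot f$ in (2) gives
$$
\Lambda(\xi\cdot f)\ge-I(\nu)>-c .
$$
The functions $\xi\mapsto\inf_x\Lambda_n(\xi\cdot f,x)$ are $1$-Lipschitz by (3), and they converge pointwise to $\Lambda(\xi\cdot f)$ by (P). Hence they converge uniformly on the ball $|\xi|\le2K$. So there is $T\in\mathbb N$ such that
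$$
\mathbb E_x\,e^{\xi\cdot S_T}\ge e^{-cT}\qquad\text{for all }x\in X,\ |\xi|\le2K. \tag{7}
$$

Now fix $n$ and $\mu$, and define
$$
Z_k=\exp\big(-K|S_k|^2/n\big),\qquad 0\le k\le n .
$$
For $k+T\le n$, expanding the square gives
$$
|S_{k+T}|^2\le|S_k|^2+2S_k\cdot(S_{k+T}-S_k)+T^2 .
$$
The vector $\xi=-2KS_k/n$ is determined by $x_0,\dots,x_k$ and satisfies $|\xi|\le2K$. The Markov property and (7) therefore yield
$$
\mathbb E_\mu[Z_{k+T}\mid x_0,\dots,x_k]\ge Z_k\,e^{-cT-KT^2/n}. \tag{8}
$$
Write $n=t+jT$ with $0\le t<T$. Start from $Z_t\ge e^{-Kt^2/n}$ and apply (8) $j$ times. Since $t^2+jT^2\le nT$, we get
$$
\mathbb E_\mu Z_n\ge e^{-cn-KT}.
$$

On the other hand, $Z_n\le1$ always. If $L_n\notin G$, then $|S_n|\ge\varepsilon n$, and so $Z_n\le e^{-K\varepsilon^2n}$. Hence
$$
\mathbb P_\mu(L_n\in G)\ge e^{-cn-KT}-e^{-K\varepsilon^2n}.
$$
The constants $K$ and $T$ do not depend on $n$ or $\mu$, and $K\varepsilon^2>c$. This proves (6). ∎

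Propositions 3 and 4 together prove Theorem 2.

**Remark.** Property (P) is also necessary for the uniform LDP, as one sees by applying Varadhan's lemma [6, Theorem 4.3.1] along an arbitrary sequence of starting points. Stages 1–3 of the earlier proof give finer information, such as convergence to a principal eigenfunction. We neither use nor recover that information.

## 4. Proof of Theorem 1

By [3], given $B_0$ and $\sigma$, there is $N$ such that (1) implies the following two facts. Here $P$ is the transition kernel of $(u_n)$ on $H^1$. It is Feller because the solution map is continuous.

**(F1)** [3, Main Theorem with $s=T=1$]. The chain has a unique invariant measure $\mu_*$, and $X=\operatorname{supp}\mu_*$ is compact in $H^1$. For every bounded Lipschitz function $\varphi$ on $H^1$, we have $\mathbb E_u\varphi(u_n)\to\langle\varphi,\mu_*\rangle$, uniformly for $u$ in bounded subsets of $H^1$.

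**(F2)** [3, Section 5.3]. There are an equivalent norm $\|\cdot\|_*$ on $H^1$ and constants $q\in(0,1)$, $C>0$ such that, for all $u,u'\in X$, the laws $P(u,\cdot)$ and $P(u',\cdot)$ have a coupling $(y,y')$ with
$$
\mathbb P\big(\|y-y'\|_*>q\|u-u'\|_*\big)\le C\|u-u'\|_* .
$$

In [3], (F2) is proved on a compact set that attracts all trajectories and hence contains $X$. That paper takes $\chi$ positive on an interval. The sign is immaterial, since $(\chi,\theta)$ can be replaced by $(-\chi,-\theta)$; as noted in [2, Section 2.2], only $\chi\not\equiv0$ is needed.

Equip $X$ with the metric $d(u,u')=\|u-u'\|_*$, which induces the $H^1$ topology. We check the hypotheses of Theorem 2.

*The chain stays in $X$.* Let $\psi=\min(1,\operatorname{dist}(\cdot,X))$. The function $P\psi$ is continuous and nonnegative, and $\langle P\psi,\mu_*\rangle=\langle\psi,\mu_*\rangle=0$. So $P\psi$ vanishes on $X$, which means that $P(u,X)=1$ for $u\in X$.

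*Condition (C)* is (F2).

*Condition (I).* Given $\delta>0$, cover $X$ by finitely many open balls $B(z_i,\delta/2)$ with $z_i\in X$. Put
$$
\varphi_i(u)=\max\big(0,\,1-2\|u-z_i\|_*/\delta\big),\qquad \kappa=\tfrac12\min_i\langle\varphi_i,\mu_*\rangle .
$$
Then $\kappa>0$, because each $z_i$ lies in $\operatorname{supp}\mu_*$. By (F1), there is $\tau$ such that
$$
\mathbb P_z\big(u_\tau\in B(z_i,\delta/2)\big)\ge\mathbb E_z\varphi_i(u_\tau)\ge\kappa\qquad\text{for all }z\in X\text{ and all }i.
$$
Every ball $B(x,\delta)$ with $x\in X$ contains one of the balls $B(z_i,\delta/2)$, so (I) holds.

Theorem 2 now gives Theorem 1. ∎
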